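# A short proof that the rank of a random sign matrix is resilient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Luh and McKinley proved that if $m\ge n+n^{1-\varepsilon/6}$, then with high probability at least $(1-\varepsilon)m/2$ entries of a random $n\times m$ sign matrix must be flipped to lower its rank. We give a short elementary proof that uses no Fourier analysis and quotes no Littlewood–Offord theorem. It works in the larger range $m\ge n+3\sqrt{n\log n}$.

## 1. Introduction

For $M\in\{\pm1\}^{n\times m}$, let $\operatorname{Res}(M)$ be the least number of sign flips that make the real rank of $M$ less than $n$. Two rows can always be made proportional with at most $m/2$ flips, so $\operatorname{Res}(M)\le m/2$ for $n\ge2$. Let $M_{n,m}$ be a uniformly random $n\times m$ sign matrix. All logarithms are natural.

### Previous results

Vu [11] conjectured that $\operatorname{Res}(M_{n,n})=(1/2+o(1))n$ asymptotically almost surely (a.a.s.). Ferber, Luh and McKinley [4] proved the following version with a few extra columns.

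**Theorem A** ([4]). *For every $\varepsilon>0$ and $m\ge n+n^{1-\varepsilon/6}$, a.a.s. $\operatorname{Res}(M_{n,m})\ge(1-\varepsilon)m/2$.*

I know of no later improvement and no other proof; see [1] for a more recent account of the problem. The strong estimates now known for singularity [7, 10] and corank [6] do not give Theorem A by a direct union bound. Indeed, the rank of $M_{n,m}$ is less than $n$ with probability at least $2^{-m}$, while there are $n^{\Theta(m)}$ possible sets of flips.

### What is new

We give a simpler proof, which also yields a stronger statement.

**Theorem 1.** *For every $0<\varepsilon<1$ there is $n_0$ such that, for all $n\ge n_0$ and all $m\ge n+3\sqrt{n\log n}$,*
$$
\Pr\big[\operatorname{Res}(M_{n,m})\le(1-\varepsilon)m/2\big]\le e^{-\varepsilon^2m/3}.
$$

This contains Theorem A. That theorem is trivial for $\varepsilon\ge1$, and for $\varepsilon<1$ we have $n^{1-\varepsilon/6}\ge n^{5/6}\ge3\sqrt{n\log n}$ when $n$ is large. We do not settle Vu's case $m=n$.

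The proof in [4] combines Halász's Fourier-analytic inequality over $\mathbb F_p$ with the counting theorem of Ferber, Jain, Luh and Samotij [3]. It links them through two counts of signed $2k$-term relations and a hierarchy of "$t$-good" vectors. It then treats three classes of kernel vectors, and uses a separate argument for large $m$.

We replace these tools by one encoding. Read a vector $a\in\mathbb F_p^n$ one coordinate at a time. Sort the possible values of the next coordinate by how much they would spread out the random sum $\sum\pm a_i$, and record the position of the actual value in this list. If the final sum is concentrated, a telescoping inequality shows that the recorded positions are small, so there are few such vectors. Theorem 1 then follows from two union bounds, valid for all $m$ at once.

We quote only three textbook facts: Bertrand's postulate, Hoeffding's bound for the binomial distribution, and the Cauchy–Davenport theorem. We use the last in its iterated form: for nonempty $B\subseteq\mathbb F_p$, the $k$-fold sumset $B+\dots+B$ has at least $\min\{p,\,k(|B|-1)+1\}$ elements.

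### Credit

Reducing modulo a large prime, and combining a binomial tail bound with a union bound over flips, follow [4]. The idea of counting concentrated vectors directly is from [3]. Related counts follow from the inverse theorems in [2, 8]. Gaining a square root from the sumset growth of level sets is an idea of Halász [5], who applied it to Fourier frequencies. Tracking concentration as coordinates are added has precedents in Tao and Vu [9] and, with the $\ell^2$ norm, in Tikhomirov [10]. No result from these papers is used below.

## 2. Counting concentrated vectors

Let $p$ be an odd prime. For $f:\mathbb F_p\to\mathbb R$, write $\|f\|^2=\sum_t f(t)^2$ and $(T_bf)(t)=f(t-b)$.

Let $f$ be a probability distribution on $\mathbb F_p$. Adding an independent random step $\pm b$ turns it into $f_b=(T_bf+T_{-b}f)/2$. We measure the effect of this step by
$$
d_f(b)=\frac{\|T_{2b}f-f\|}{2\|f\|}.
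$$
Expanding the squares gives
$$
d_f(b)^2=\frac12-\frac{\langle f,T_{2b}f\rangle}{2\|f\|^2},
\qquad
\|f_b\|^2=\big(1-d_f(b)^2\big)\|f\|^2. \tag{1}
$$
Translations preserve the norm, so the triangle inequality gives $d_f(b+b')\le d_f(b)+d_f(b')$.

**Lemma 2.** *Suppose that $\|f\|^2>2/p$ and $0\le\theta\le1/2$. Then $B=\{b\in\mathbb F_p:d_f(b)\le\theta\}$ satisfies $|B|-1\le8\theta/\|f\|^2$.*

*Proof.* By (1), the set $A=\{b:d_f(b)\le1/2\}$ consists of those $b$ with $\langle f,T_{2b}f\rangle\ge\|f\|^2/2$. As $b$ ranges over $\mathbb F_p$, these inner products are nonnegative and sum to $1$. Hence $|A|\le2/\|f\|^2<p$.

For $\theta>0$, put $k=\lfloor1/(2\theta)\rfloor\ge1/(4\theta)$. By subadditivity, the $k$-fold sumset of $B$ lies in $A$. Cauchy–Davenport therefore gives $k(|B|-1)\le2/\|f\|^2$, which proves the claim. The case $\theta=0$ follows by letting $\theta\downarrow0$. ∎

For $a\in\mathbb F_p^n$ and a uniformly random $x\in\{\pm1\}^n$, define
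$$
\rho(a)=\max_{t\in\mathbb F_p}\Pr[a\cdot x=t],
\qquad
N(K)=\big|\{a\in\mathbb F_p^n:\rho(a)\ge1/K\}\big|.
$$

**Lemma 3.** *Let $h=7\log(np)$. For every real $K$ with $1\le K<p/2$,*
$$
N(K)\le K^{h}\binom{n+\lfloor8K\sqrt n\rfloor}{n}.
$$

*Proof.* We encode $a$ by a vector $r\in\{0,\dots,p-1\}^n$. We maintain two distributions $f$ and $g$, both initially the point mass at $0$. For $j=1,\dots,n$, step $j$ is as follows.

1. If $\|f\|<\|g\|$, swap $f$ and $g$.
2. List $\mathbb F_p$ in nondecreasing order of $d_f$, breaking ties by a fixed order. Let $r_j$ be the number of elements that precede $a_j$, and put $d_j=d_f(a_j)$.
3. Replace $f$ by $f_{a_j}$.

The list at step $j$ depends only on $a_1,\dots,a_{j-1}$, so $r$ determines $a$.

Let $V_j$ be the value of $(\|f\|\|g\|)^{-2}$ after step $j$, with $V_0=1$. This quantity plays the role of a variance. By (1),
$$
V_j=\frac{V_{j-1}}{1-d_j^2}\ge V_{j-1}+d_j^2V_{j-1}. \tag{2}
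$$
At the end, the convolution $f*g$ is the law of $a\cdot x$, so $\rho(a)\le\|f\|\|g\|$ by Cauchy–Schwarz. (This is why we keep two distributions.) Now suppose that $\rho(a)\ge1/K$. Then
$$
1=V_0\le V_1\le\dots\le V_n\le K^2.
$$

Call step $j$ *large* if $d_j>1/2$, and *small* otherwise. A large step multiplies $V$ by more than $4/3$. So there are at most $2\log K/\log(4/3)\le7\log K$ large steps.

At a small step, the distribution $f$ used to make the list has $\|f\|\ge\|g\|$, and hence $\|f\|^{-2}\le\sqrt{V_{j-1}}\le K<p/2$. Lemma 2 with $\theta=d_j$ gives $r_j\le8d_j\sqrt{V_{j-1}}$. By (2),
$$
\sum_{j\text{ small}}r_j^2\le64\sum_{j=1}^n(V_j-V_{j-1})\le64K^2.
$$
By Cauchy–Schwarz, $\sum_{j\text{ small}}r_j\le8K\sqrt n$.

Thus $r$ can be built in two stages. First choose $n$ nonnegative integers with sum at most $8K\sqrt n$, in one of $\binom{n+\lfloor8K\sqrt n\rfloor}{n}$ ways. Then, $\lfloor7\log K\rfloor$ times, add an element of $\{0,\dots,p-1\}$ to some coordinate. The second stage has at most $(np)^{7\log K}=K^h$ outcomes. ∎

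## 3. Proof of Theorem 1

Write $M=M_{n,m}$ and $s=(1-\varepsilon)m/2$. Throughout, $n$ is large in terms of $\varepsilon$ alone. Put
$$
L=\sqrt{n\log n},\qquad K_0=\frac{\sqrt n}{\log n},
$$
and choose a prime $p$ with $e^{L/3}\le p\le2e^{L/3}$. Then $1\le K_0<p/2$. With $h=7\log(np)$, we also have
$$
n+h\le m,\qquad K_0^h=e^{o(n)},\qquad p^{m-n}\ge K_0^m. \tag{3}
$$
The first two statements hold because $h\le3L$. For the third, note that $(m-n)/m\ge3L/(n+3L)\ge3L/(2n)$, so $(m-n)\log p\ge mL^2/(2n)=m\log\sqrt n$.

Call a nonzero $a\in\mathbb F_p^n$ a *witness* if $a^{T}M'=0$ over $\mathbb F_p$ for some $M'$ obtained from $M$ by at most $s$ flips. Reduction modulo $p$ cannot increase rank, so a witness exists whenever $\operatorname{Res}(M)\le s$. We consider two kinds of witness.

**Witnesses with $\rho(a)\ge1/K_0$.** By Lemma 3 and (3), the number of candidates is at most
$$
K_0^h\binom{n+\lfloor8n/\log n\rfloor}{n}=e^{o(n)}.
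$$
Fix $a\ne0$. The $m$ coordinates of $a^TM$ are independent. Each is nonzero with probability at least $1/2$, because flipping $x_i$ changes $a\cdot x$ whenever $a_i\neq0$. If $a$ is a witness, then at most $s$ of these coordinates are nonzero. By Hoeffding's bound, this has probability at most $e^{-\varepsilon^2m/2}$. So a witness of this kind exists with probability at most
$$
e^{o(n)-\varepsilon^2m/2}. \tag{4}
$$

**Witnesses with $\rho(a)<1/K_0$.** We first check that
$$
N(K)\le(25K/K_0)^m\qquad\text{for all }K\ge K_0. \tag{5}
$$
If $K\ge p/2$, then $N(K)\le p^n\le(p/K_0)^m\le(2K/K_0)^m$ by (3). If $K<p/2$, then Lemma 3 and the bound $\binom{n+t}{n}\le(e(1+t/n))^n$ give
$$
N(K)\le K^h\Big(\frac{9eK}{K_0}\Big)^n=K_0^h\,(9e)^n\Big(\frac K{K_0}\Big)^{n+h}.
$$
Now (5) follows from (3) and $9e<25$.

List the vectors with $\rho(a)<1/K_0$ in nonincreasing order of $\rho$. If $a$ is the $i$th, then $i\le N(1/\rho(a))$, so (5) gives $\rho(a)^m\le(25/K_0)^m/i$. Summing over $i\le p^n$, we obtain
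$$
\sum_{a:\ \rho(a)<1/K_0}\rho(a)^m\le(1+n\log p)\,(25/K_0)^m.
$$

For a fixed set of flipped positions, $M'$ is again a uniformly random sign matrix, so $\Pr[a^TM'=0]\le\rho(a)^m$. The number of sets of at most $s$ positions is
$$
\sum_{i\le s}\binom{nm}{i}\le n^s\Big(1+\frac1n\Big)^{nm}\le n^se^m.
$$
So a witness of this kind exists with probability at most
$$
n^se^m(1+n\log p)\Big(\frac{25}{K_0}\Big)^m
=(1+n\log p)\Big(\frac{25e\log n}{n^{\varepsilon/2}}\Big)^m\le e^{-m}. \tag{6}
$$

For large $n$, the sum of (4) and (6) is at most $e^{-\varepsilon^2m/3}$. This proves Theorem 1, and with it Theorem A. ∎
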